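\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{{\restriction}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Fraisse}{Fra{\"{\i}}ss{\'{e}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}

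\title[Initial Tukey structures for arbitrary Ramsey classes]{Ramsey-classification theorems and initial Tukey structures for arbitrary Fra\"{\i}ss\'{e} classes with the Ramsey property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dobrinen, Mijares and Trujillo built topological Ramsey spaces from \Fraisse\ classes with the Ramsey property. Assuming a free amalgamation property, they canonized the equivalence relations on fronts and found the Tukey types of the p-points below the associated Ramsey filters. We remove the amalgamation hypothesis from both theorems, and we extend the canonization from fronts to all Borel maps. The p-points below a Ramsey filter correspond to the conjugacy classes of open subgroups of an automorphism group $G$. Their Tukey types form a semilattice $L(G)$ which is computed from $G$, and the remaining ultrafilters below the filter are classified by means of ideals of $L(G)$. Finally, we determine exactly which semilattices occur. In particular, under CH or MA, the Tukey types of the p-points below a rapid p-point can be ordered exactly like the real interval $[0,1]$, like $\mathcal{P}(\om)$, or like $\mathcal{P}(\om)/\mathrm{Fin}$ with a new least element.
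\end{abstract}

\maketitle

\section{Introduction}

A directed set $D$ is \emph{Tukey reducible} to a directed set $E$, written $D\le_T E$, if some map from $E$ to $D$ carries cofinal sets to cofinal sets. Filters of sets are directed by reverse inclusion, and for ultrafilters this relation is weaker than Rudin-Keisler reducibility. The \emph{initial Tukey structure} below a filter is the partial order of the Tukey types of the nonprincipal ultrafilters on $\om$ which are reducible to it.

Exact computations of such structures began with the theorem of Todorcevic in \cite{RT} that Ramsey ultrafilters are Tukey minimal. His proof rests on the canonization theorem of Pudl\'ak and R\"odl \cite{PR}. Dobrinen and Todorcevic \cite{DT14} developed the method for new topological Ramsey spaces and obtained chains. More recently, \"Ozalp \cite{Oz} showed that there are exactly four types below a stable ordered-union ultrafilter. Much larger orders are known to embed: Raghavan and Shelah \cite{RS} embedded $\mathcal{P}(\om)/\mathrm{Fin}$ into the Tukey types of p-points under MA. An embedding, however, does not say which other types lie below its range.

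Our starting point is the paper \cite{DMT} of Dobrinen, Mijares and Trujillo. They construct a topological Ramsey space from any \Fraisse\ classes $\cK_j$, $j\in J\le\om$, of finite ordered relational structures with the Ramsey property. Their classification theorems require in addition the Order-Prescribed Free Amalgamation Property (OPFAP), which says that free amalgams exist with any prescribed compatible linear order. Under this hypothesis, they show that equivalence relations on fronts are canonized by projections to substructures. They deduce that the initial Tukey structure below a Ramsey filter is $\mathcal{P}(J)$ when $J$ is finite, and that its p-point part is $[\om]^{<\om}$ when $J=\om$. Three questions remain.

\begin{question}\label{q1}
What are the canonical equivalence relations on these spaces when the OPFAP fails?
\end{question}

\begin{question}\label{q2}
For arbitrary $J$ and arbitrary classes, which ultrafilters are Tukey reducible to a Ramsey filter, and how do they compare?
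\end{question}

\begin{question}\label{q3}
Which partial orders arise as the Tukey types of the p-points below such a filter?
\end{question}

We answer all three. Let $G$ be the product of the automorphism groups of the \Fraisse\ limits.

Question \ref{q1} is treated in Sections \ref{sec.blocks} and \ref{sec.canon}. Projections to substructures must be replaced by $G$-equivariant maps. With this change, Theorem \ref{thm.canon} canonizes every Borel map on every space constructed in \cite{DMT}. Borel maps were canonized for the Ellentuck space by Pr\"omel and Voigt \cite{PV}, and for the Milliken space by Klein and Spinas \cite{KS}. Finite canonization theorems for several particular classes appear in \cite{Mas}.

Question \ref{q2} is answered by Theorem \ref{thm.main} in Section \ref{sec.initial}. For open subgroups $H,H'$ of $G$, write $H'\preceq H$ if $H'$ contains the intersection of finitely many conjugates of $H$, and let $L(G)$ be the resulting partial order. We prove that the Tukey types of the p-points below a Ramsey filter form a copy of $L(G)$, and that their isomorphism types correspond to the conjugacy classes of open subgroups. We also decide when one ultrafilter below the filter is Tukey reducible to another. For $J=\om$, this last part was not obtained in \cite{DMT} even for linear orders.

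Question \ref{q3} is answered by Theorem \ref{thm.range} in Section \ref{sec.range}: the orders which occur are exactly the $\sigma$-profinite semilattices of Definition \ref{def.sigma}, and a single \Fraisse\ class always suffices. These include every countable join-semilattice with $0$, and also $[0,1]$, $\mathcal{P}(\om)$, and $\mathcal{P}(\om)/\mathrm{Fin}$ with a new least element. So, under CH or MA, each of these is an initial segment of the Tukey types of p-points.

\section{Background on the spaces, notation, and facts about p-points}\label{sec.background}

We recall the spaces of \cite{DMT}, in notation suited to the group action. Fix $1\le J\le\om$ and \Fraisse\ classes $\cK_j$, $j\in J$, of finite ordered relational structures in countable signatures, each with the Ramsey property. Let $M$ be the disjoint union of their \Fraisse\ limits $M_j$, and let $G=\prod_{j\in J}\Aut(M_j)$. The \emph{copies} of a finite set $B\sse M$ are the members of its orbit $GB$. Since each $M_j$ is ordered, the setwise stabilizer $G_B$ fixes $B$ pointwise. A subgroup of $G$ is \emph{open} if it contains some $G_B$.

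A generating sequence in the sense of \cite{DMT} can be viewed as a chain $A_0\sse A_1\sse\cdots$ of nonempty finite subsets of $M$ such that every finite subset of $M$ has a copy in some $A_k$. We use no other property of it. By Soki\'c's Product Ramsey Theorem (see \cite[Section 3]{DMT}), given $B$ and $k$, the following holds for all large $l$: every $2$-coloring of the copies of $B$ in $A_l$ is constant on the copies of $B$ inside some copy of $A_k$ in $A_l$.

A \emph{block} of \emph{level} $n$ is a pair $(n,C)$ with $C\sse A_n$. The space $\cR$ consists of the sequences $X=\langle X(k):k<\om\rangle$ of blocks $X(k)=(n_k,C_k)$ such that $n_0<n_1<\cdots$ and $C_k$ is a copy of $A_k$. A block $(n,C)$ \emph{lies in} $X$ if $n=n_k$ and $C\sse C_k$ for some $k$. We write $Y\le X$ if all blocks of $Y$ lie in $X$, and $Y\le^*X$ if all but finitely many do. Let $r_k(X)$ be the sequence of the first $k$ blocks of $X$, let $\AR_k=\{r_k(X):X\in\cR\}$, and let $\AR=\bigcup_k\AR_k$. The space $\cR$ is Polish in the product topology, and ``Borel'' refers to this topology. For a nonempty finite $B\sse M$, put
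\[
[X]^B=\{(n,b)\in\om\times GB:(n,b)\text{ lies in }X\}.
\]

\begin{defn}
A filter $\cC$ on $(\cR,\le)$ is a \emph{Ramsey filter} if the following hold.
\begin{enumerate}
\item[(R1)] For each $k$, every $2$-coloring of $\AR_k$ is constant on $\{r_k(Y):Y\le X\}$ for some $X\in\cC$.
\item[(R2)] Every countable subset of $\cC$ has a $\le^*$-lower bound in $\cC$.
\end{enumerate}
\end{defn}

Condition (R2) is a weak form of selectivity. In \cite{DMT}, selectivity of Ramsey filters is quoted from \cite{Mij} and used throughout; we include it in the definition. Ramsey filters exist under CH or MA, and the $\sigma$-closed forcing $(\cR,\le^*)$ adds one \cite[Section 7]{DMT}. Until the end of Section \ref{sec.initial}, $\cC$ is a fixed Ramsey filter, directed by $\ge$.

\begin{lem}[Diagonalization]\label{lem.diag}
$\cC$ has members whose first level is arbitrarily large. Given $X_d\in\cC$, $d<\om$, there is an $X\le X_0$ in $\cC$ such that for each level $n$ of $X$, the blocks of $X$ above level $n$ lie in $X_d$ for all $d\le n+1$. In particular, $X(k)$ lies in $X_k$ for every $k$.
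\end{lem}

\begin{proof}
For the first statement, color $\AR_1$ according to whether $n_0\ge m$. A homogeneous member of $\cC$ must have the positive color. For the second, take $Y\le X_0$ in $\cC$ with $Y\le^*X_d$ for all $d$. Choose $h(n)$ so that the blocks of $Y$ of level at least $h(n)$ lie in $X_d$ for all $d\le n+1$. Color $\AR_2$ according to whether $n_1\ge h(n_0)$, and let $X\le Y$ in $\cC$ be homogeneous. Again the color is positive, and any two levels of $X$ are the first two levels of some $Z\le X$. So $X$ is as required.
\end{proof}

Only finitely many members of $\AR$ have all their levels below $d$. Hence, given $X_{s,t}\in\cC$ for $s,t\in\AR$, there is an $X\le X_{\emptyset,\emptyset}$ in $\cC$ with the following property: whenever the highest level occurring in $s$ or $t$ is a level $n$ of $X$, the blocks of $X$ above $n$ lie in $X_{s,t}$. We say that $X$ \emph{diagonalizes} the family. The same term is used for families with one index.

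An ultrafilter $\cW$ is \emph{rapid} if for any finite sets $P_k$ there is a $Z\in\cW$ with $|Z\cap P_k|\le k$ for all $k$. By \cite{Mil}, it suffices to obtain a bound $h(k)$ which does not depend on the sets $P_k$. Enumerate the base set of $\cW$ in type $\om$, and let $Z^{(N)}$ denote $Z$ with its first $N$ elements removed. This operation is monotone in $Z$.

\begin{fact}[cf.\ \cite{DT11}]\label{fact.rapid}
If $\cW$ is a rapid p-point and $Z_N\in\cW$ for $N<\om$, then there is a $Z\in\cW$ with $Z^{(N)}\sse Z_N$ for all $N$. Hence the Cartesian power $\cW^\om$ is Tukey reducible to $\cW$.
\end{fact}

\begin{proof}
Take $Z\in\cW$ such that each $Z\setminus Z_N$ is contained in a finite initial segment $P_N$ of the base set. Then shrink $Z$ so that $|Z\cap P_N|\le N$ for all $N$.
\end{proof}

For ultrafilters $\mu_a$ on a common algebra of sets, $\lim_{a\to\cW}\mu_a$ consists of the sets which belong to $\mu_a$ for $\cW$-almost all $a$. The \emph{Fubini sum} $\sum_{\cW}\cV_a$ is the limit of copies of the $\cV_a$ placed on disjoint sets. The next fact is a form of the classical arguments of Frol\'{\i}k and M.~E.~Rudin about countable subsets of $\beta\om$.

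\begin{fact}\label{fact.limits}
Let $\cW,\cW'$ be p-points, and let $Z\in\cW$ and $Z'\in\cW'$. Suppose that $\mu=\lim_{a\to\cW}\mu_a=\lim_{b\to\cW'}\mu'_b$, where the $\mu_a$ $(a\in Z)$ and $\mu'_b$ $(b\in Z')$ are ultrafilters on a $\sigma$-algebra of sets, all different from $\mu$.
\begin{enumerate}
\item After shrinking $Z$ within $\cW$, the distinct members of $\{\mu_a:a\in Z\}$ contain pairwise disjoint sets.
\item There are $a\in Z$ and $b\in Z'$ with $\mu_a=\mu'_b$.
\end{enumerate}
\end{fact}

\begin{proof}
For each $\nu$ in either family, choose $B_\nu\in\nu\setminus\mu$. By the p-point property we may shrink $Z$ and $Z'$ so that each $B_\nu$ belongs to only finitely many members of the two families. For each remaining $\nu$, shrink $B_\nu$ so that it belongs to no other remaining member. Then enumerate these sets and subtract from each one its predecessors. The sets $B_\nu\in\nu$ are now pairwise disjoint, which proves (1). If (2) failed, then $\bigcup_{a\in Z}B_{\mu_a}$ and $\bigcup_{b\in Z'}B_{\mu'_b}$ would be disjoint members of $\mu$.
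\end{proof}

\section{Canonical equivalence relations on blocks and the associated p-points}\label{sec.blocks}

\begin{lem}\label{lem.UB}
For each nonempty finite $B\sse M$, the sets $[X]^B$, $X\in\cC$, generate a rapid p-point $\cU_B$ on $\om\times GB$.
\end{lem}

\begin{proof}
Let $c$ be a $2$-coloring of $\om\times GB$. Call a block $(n,C)$ monochromatic if $c(n,\cdot)$ is constant on the copies of $B$ in $C$. Color $\AR_{k+1}$ according to whether the last block is monochromatic, and let $X_k\in\cC$ be homogeneous. By the Ramsey property the color is positive. Thus every copy of $A_k$ inside a block $X_k(l)$ with $l\ge k$ is monochromatic. By Lemma \ref{lem.diag}, there is an $X\in\cC$ such that each $X(k)$ is such a copy. Apply (R1) to $\AR_1$ to find $X'\le X$ in $\cC$ whose blocks all have the same color. Then $c$ is constant on $[X']^B$.

So $\cU_B$ is an ultrafilter. It is nonprincipal by Lemma \ref{lem.diag} and a p-point by (R2). Given finite sets $P_k\sse\om\times GB$, take $X\in\cC$ such that the level of $X(k)$ exceeds every level occurring in $P_k$. Then $|[X]^B\cap P_k|\le\sum_{i<k}2^{|A_i|}$, so $\cU_B$ is rapid.
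\end{proof}

\begin{defn}
A \emph{sort} is a transitive $G$-set $O$ with open stabilizers. Equivalently, $O\cong G/H$ for an open subgroup $H$, or $O$ is the image of an equivariant map $p:GB\to O$ for some nonempty finite $B$. Equivariant maps act on pairs by $p(n,b)=(n,p(b))$. Define $\cU_O=p(\cU_B)$, an ultrafilter on $\om\times O$.
\end{defn}

The map $p$ is finite-to-one on each $[X]^B$, so $\cU_O$ is a rapid p-point. It does not depend on $B$ or $p$. Indeed, given $p':GB'\to O$, replace $B'$ by a copy so that $p'(B')=p(B)$, and let $C=B\cup B'$. The map $gC\mapsto gB$ sends $[X]^C$ into $[X]^B$, and hence sends $\cU_C$ to $\cU_B$. The same holds for $B'$, and the two resulting maps from $GC$ to $O$ coincide. It follows that \emph{every equivariant map $O\to O'$ between sorts sends $\cU_O$ to $\cU_{O'}$}.

A map which sends an ultrafilter to itself is the identity on a member of that ultrafilter. So an equivariant map $O\to O$ has a fixed point, and is therefore the identity. Fix pairwise disjoint representatives of the isomorphism classes of sorts, and call them \emph{standard}.

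The next lemma is in the spirit of the canonical functions of \cite{BPT}.

\begin{lem}\label{lem.inv}
Let $R\sse\om\times GB_1\times\dots\times GB_r$. Let $R^*$ be the union of the orbits $P\sse GB_1\times\dots\times GB_r$ for which $R\cap(\om\times P)\in\cU_P$. There is an $X\in\cC$ such that, whenever $(n,b_i)\in[X]^{B_i}$ for all $i$,
\[
(n,b_1,\dots,b_r)\in R\iff(b_1,\dots,b_r)\in R^*.
\]
\end{lem}

\begin{proof}
The map $(b_1,\dots,b_r)\mapsto\bigcup_ib_i$ identifies each orbit $P$ with an orbit $GB$. By Lemma \ref{lem.UB}, some member of $\cC$ satisfies the conclusion for tuples from $P$. Only finitely many orbits are represented inside $A_k$, so one $X_k\in\cC$ works for all of them. Take $X\in\cC$ with each $X(k)$ lying in $X_k$.
\end{proof}

We shall often use the fact that any finitely many finite subsets of $M$ can be moved, by a single element of $G$, into one block of any given $X\in\cR$. Call a function on $\om\times GB$ \emph{trivial} if it is constant on a member of $\cU_B$.

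\begin{thm}\label{thm.blocks}
Let $f$ and $f'$ be nontrivial functions on $\om\times GB$ and $\om\times GB'$, respectively.
\begin{enumerate}
\item There are $X\in\cC$ and an equivariant map $\pi_f$ from $GB$ onto a standard sort such that for all $x,y\in[X]^B$, $f(x)=f(y)$ if and only if $\pi_f(x)=\pi_f(y)$.
\item There is an $X\in\cC$ such that either $f''[X]^B$ and $f'{}''[X]^{B'}$ are disjoint, or for all $x\in[X]^B$ and $y\in[X]^{B'}$, $f(x)=f'(y)$ if and only if $\pi_f(x)=\pi_{f'}(y)$.
\end{enumerate}
\end{thm}

\begin{proof}
The two functions take only finitely many values on blocks of level below $d$. By nontriviality, there is an $X_d\in\cC$ on which both avoid these values. By Lemma \ref{lem.diag}, we may work below an $X\in\cC$ on which values taken at different levels are different.

For (1), apply Lemma \ref{lem.inv} to the relation $f(n,b)=f(n,c)$. The invariant relation $R^*$ is an equivalence relation, since any three copies of $B$ can be moved into one block of $X$. Let $\pi_f$ be the quotient map, followed by the isomorphism onto a standard sort.

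For (2), let $X$ satisfy (1) for both functions, and apply Lemma \ref{lem.inv} to the relation $f(n,b)=f'(n,b')$. If $R^*$ is empty, the first alternative holds. Otherwise, let $(b,b')\in R^*$ and $(c,c')\in GB\times GB'$. Move all four sets into one block of $X$. We see that any two of the statements
\[
(c,c')\in R^*,\qquad \pi_f(c)=\pi_f(b),\qquad \pi_{f'}(c')=\pi_{f'}(b')
\]
imply the third. So $R^*$ is the preimage under $\pi_f\times\pi_{f'}$ of a nonempty invariant partial bijection between the two sorts. By transitivity of the actions, this bijection is an isomorphism. The sorts are standard, so they are equal and the isomorphism is the identity.
\end{proof}

\begin{cor}\label{cor.RK}
$\cU_{O'}\le_{RK}\cU_O$ if and only if there is an equivariant map $O\to O'$. Moreover, $\cU_{O'}\cong\cU_O$ if and only if $O'\cong O$.
\end{cor}

\begin{proof}
Suppose $h(\cU_O)=\cU_{O'}$. Take equivariant maps $p:GB\to O$ and $p':GB'\to O'$, and let $f=h\circ p$ and $f'=p'$. Both are nontrivial, and the images in Theorem \ref{thm.blocks}(2) both belong to $\cU_{O'}$, so they meet. Hence $\pi_f$ maps onto the standard sort isomorphic to $O'$. Since $f$ factors through $p$, so does $\pi_f$, and this gives an equivariant map $O\to O'$. The converse was noted above. Finally, equivariant maps in both directions are mutually inverse, since their compositions are identities.
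\end{proof}

\begin{cor}\label{cor.join}
If $P$ is an orbit in a finite product $O_1\times\dots\times O_r$ of sorts, then $\cU_P\equiv_T\cU_{O_1}\times\dots\times\cU_{O_r}$.
\end{cor}

\begin{proof}
The projections are equivariant, so the product is reducible to $\cU_P$, and
\[
(Z_1,\dots,Z_r)\mapsto\{(n,a_1,\dots,a_r)\in\om\times P:(n,a_i)\in Z_i\text{ for all }i\}
\]
is a monotone map from the product into $\cU_P$. To see that it is cofinal, let $Z\in\cU_P$ and fix equivariant maps $p_i:GB_i\to O_i$. Apply Lemma \ref{lem.inv} to the relation $(n,p_1(b_1),\dots,p_r(b_r))\in Z$. Every orbit which is mapped onto $P$ is contained in $R^*$. So the sets $Z_i=p_i''[X]^{B_i}$ are sent to a subset of $Z$.
\end{proof}

\section{General Ramsey-classification theorem for Borel maps}\label{sec.canon}

\begin{defn}
Suppose that some members of $\AR$ are declared \emph{active}, and that to each active $s\in\AR_k$ is assigned an equivariant map $\pi_s$ from $GA_k$ onto a standard sort. The associated \emph{inner map} is
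\[
\Gamma(Y)=\{\pi_{r_k(Y)}(Y(k)):k<\om\text{ and }r_k(Y)\text{ is active}\},\qquad Y\in\cR.
\]
The set $\Gamma(Y)$ has at most one entry of each level, and we order it by level. $\Gamma$ is \emph{Nash-Williams} below $X$ if there are no $Y,Z\le X$ such that $\Gamma(Y)$ is a proper initial segment of $\Gamma(Z)$.
\end{defn}

\begin{thm}\label{thm.canon}
Let $f$ be a Borel map from $\cR$ into a Polish space, and let $A\in\cR$. There are $X\le A$ and an inner map $\Gamma$, Nash-Williams below $X$, such that for all $Y,Z\le X$,
\[
f(Y)=f(Z)\iff\Gamma(Y)=\Gamma(Z).
\]
This holds in ZFC. If $A$ belongs to a Ramsey filter $\cC$, then $X$ can be found in $\cC$.
\end{thm}

The proof follows the mixing method of \cite{PV}, with mixing replaced by equality of certain ultrafilters. We first need a local Galvin-Prikry theorem, whose proof adapts the ultrafilter argument of Louveau \cite{Lou}. For $s\in\AR$ and $X\in\cR$, let $\langle s,X\rangle$ be the set of $Y\in\cR$ which begin with $s$ and whose later blocks lie in $X$. This set is nonempty. Say that $s$ \emph{accepts} $\cX\sse\cR$ if $\langle s,X\rangle\sse\cX$ for some $X\in\cC$. When $s\in\AR_k$, the phrase ``almost all $x$'' refers to $\cU_{A_k}$. Note that $s\cat x\in\AR$ for almost all $x$.

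\begin{lem}\label{lem.GP}
$s$ accepts $\cX$ if and only if $s\cat x$ accepts $\cX$ for almost all $x$. If $\cX$ is Borel, then every $s$ accepts $\cX$ or its complement.
\end{lem}

\begin{proof}
A witness for $s$ is a witness for almost all $s\cat x$. Conversely, take $X_0\in\cC$ such that $s\cat x$ accepts $\cX$ for all $x\in[X_0]^{A_k}$. Any $X\le X_0$ in $\cC$ which diagonalizes the witnesses is a witness for $s$.

The sets satisfying the second statement are closed under complements. They include the basic open sets, since $\cC$ has members with arbitrarily large first level. Let $\cX=\bigcup_i\cX_i$ be a countable union of such sets, and suppose that $s$ does not accept $\cX$. If $t$ does not accept $\cX$, then $t$ accepts the complement of each $\cX_i$. So there is an $X_t\in\cC$ such that $\langle t,X_t\rangle$ misses $\cX_i$ for all $i\le|t|$, and no $t\cat x$ with $x$ lying in $X_t$ accepts $\cX$. Let $X\le X_s$ diagonalize this family, and let $Y\in\langle s,X\rangle$. By induction on $k\ge|s|$, the approximation $t=r_k(Y)$ does not accept $\cX$, and $Y\in\langle t,X_t\rangle$. Therefore $Y\notin\cX$.
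\end{proof}

Given a Borel map $f$, let $\mu_s$ be the family of Borel sets whose preimages are accepted by $s$. By Lemma \ref{lem.GP}, $\mu_s$ is an ultrafilter on the Borel sets, and
\begin{equation}\label{eq.lim}
\mu_s=\lim_{x\to\cU_{A_k}}\mu_{s\cat x}\qquad(s\in\AR_k).
\end{equation}
Call $s$ \emph{active} if the function $x\mapsto\mu_{s\cat x}$ is nontrivial. In that case, let $\pi_s$ be the equivariant map given for it by Theorem \ref{thm.blocks}(1). Thus $\mu_{s\cat x}\ne\mu_s$ for almost all $x$ if $s$ is active, and $\mu_{s\cat x}=\mu_s$ for almost all $x$ otherwise. If $\mu_s$ is principal, then $s$ is not active.

\begin{proof}[Proof of Theorem \ref{thm.canon}]
It suffices to treat the case $A\in\cC$. Indeed, $\sigma$-closed forcing adds a Ramsey filter containing $A$ without adding reals, and $X$ and $\Gamma$ are coded by reals. We may also assume that $f$ maps into $2^\om$. Let $z_s$ be the point to which $\mu_s$ converges, and let $\Gamma$ be the inner map given by the $\pi_s$.

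For $s,t\in\AR$, choose $X_{s,t}\in\cC$ so that the following hold for all one-block extensions $s\cat x$ and $t\cat y$ with $x,y$ lying in $X_{s,t}$.
\begin{enumerate}
\item[(a)] The values of $f$ on $\langle s,X_{s,t}\rangle$ are within $2^{-|s|}$ of $z_s$. They differ from $z_s$ unless $\mu_s$ is principal.
\item[(b)] If $\mu_s\ne\mu_t$, then $f''\langle s,X_{s,t}\rangle$ and $f''\langle t,X_{s,t}\rangle$ are disjoint.
\item[(c)] $\mu_{s\cat x}\ne\mu_s$ if and only if $s$ is active.
\item[(d)] If $\mu_s=\mu_t$ and both $s$ and $t$ are active, then $\mu_{s\cat x}=\mu_{t\cat y}$ if and only if $\pi_s(x)=\pi_t(y)$.
\end{enumerate}
Conditions (a)--(c) come from the definitions. Condition (d) is the second alternative in Theorem \ref{thm.blocks}(2); the first alternative is excluded by \eqref{eq.lim} and Fact \ref{fact.limits}(2). Let $X\le A$ in $\cC$ diagonalize this family.

Fix $Y,Z\le X$, and let $s_d$ and $t_d$ be their parts below level $d$. Suppose that $\mu_{s_d}=\mu_{t_d}$. We claim that $\mu_{s_{d+1}}=\mu_{t_{d+1}}$ if and only if $\Gamma(Y)$ and $\Gamma(Z)$ agree at level $d$. If neither has an entry of level $d$, then by (c) neither ultrafilter changes. If exactly one has an entry, then by (c) exactly one ultrafilter changes. If both have entries, apply (d). This proves the claim.

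Now $s_0=t_0=\emptyset$. If $\Gamma(Y)=\Gamma(Z)$, then $\mu_{s_d}=\mu_{t_d}$ for all $d$, and (a) gives $f(Y)=\lim_dz_{s_d}=\lim_dz_{t_d}=f(Z)$. Otherwise, let $d$ be the first level at which they disagree. Then $\mu_{s_{d+1}}\ne\mu_{t_{d+1}}$, and (b) gives $f(Y)\ne f(Z)$.

Finally, suppose that $\Gamma(Y)$ is a proper initial segment of $\Gamma(Z)$, and let $d$ be the level of the next entry of $\Gamma(Z)$. Then $t_d$ is active, so $\mu_{s_d}=\mu_{t_d}$ is nonprincipal. By (c), $\mu_{s_e}=\mu_{s_d}$ for all $e\ge d$. Hence $f(Y)=z_{s_d}$, contrary to (a).
\end{proof}

\begin{rem}
Given an equivalence relation on a front, let $f(Y)$ be the class of the initial segment of $Y$ in the front. No member of the front or extension of one is active, so $\Gamma$ becomes a map on the front. This gives the Ramsey-classification theorem of \cite[Section 6]{DMT} without the OPFAP. Projections to substructures would not suffice. For instance, for convexly ordered equivalence relations, the map sending a point to its class is neither constant nor one-to-one on any large block.
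\end{rem}

\section{Initial structures in the Tukey and Rudin-Keisler types}\label{sec.initial}

Recall that $H'\preceq H$ means that $H'$ contains a finite intersection of conjugates of $H$. For sorts, this reads as follows: $O'\preceq O$ if $O'$ is an equivariant image of an orbit in some finite power $O^r$. The quotient $L(G)$ of this quasi-order is a join-semilattice. Its least element is the class of $G$, and joins are given by intersections of subgroups. Write $[O]$ for the class of a sort. An orbit in $O_1\times\dots\times O_r$ has class $[O_1]\vee\dots\vee[O_r]$.

\begin{defn}
A \emph{tree of sorts} is a well-founded tree $T$ of finite sequences in which each nonterminal node $s$ carries a sort $O_s$ and has the immediate successors $s\cat a$, $a\in\om\times O_s$. A subtree $S$ is \emph{large} if it contains the root and $S_s=\{a:s\cat a\in S\}$ belongs to $\cU_{O_s}$ for each $s\in S$ which is nonterminal in $T$. The sets of terminal nodes of large subtrees generate an ultrafilter $\cV_T$. Let $I(S)$ be the ideal of $L(G)$ generated by the classes $[O_s]$ of the nonterminal nodes $s\in S$.
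\end{defn}

Thus the $\cV_T$ are the iterated Fubini sums of the p-points $\cU_O$, and $\cV_T$ is principal exactly when $T$ consists of its root alone.

\begin{thm}\label{thm.main}
Let $\cC$ be a Ramsey filter on a space constructed from any \Fraisse\ classes $\cK_j$, $j\in J\le\om$, of finite ordered relational structures with the Ramsey property.
\begin{enumerate}
\item Up to isomorphism, the p-points Tukey reducible to $\cC$ are the $\cU_{G/H}$ with $H$ open. Moreover, $\cU_{G/H'}\le_{RK}\cU_{G/H}$ if and only if $H'$ contains a conjugate of $H$.
\item $\cU_{G/H'}\le_T\cU_{G/H}$ if and only if $H'\preceq H$. So the Tukey types of these p-points form a copy of $L(G)$.
\item Up to isomorphism, the ultrafilters Tukey reducible to $\cC$ are the $\cV_T$. For nonprincipal $\cV_T$ and $\cV_{T'}$, we have $\cV_T\le_T\cV_{T'}$ if and only if for each large $S'\sse T'$ there is a large $S\sse T$ with $I(S)\sse I(S')$.
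\item If $L(G)$ has a greatest element, then $\cC$ is Tukey equivalent to a rapid p-point. If $L(G)$ is finite, then the whole initial Tukey structure below $\cC$ is $L(G)$.
\end{enumerate}
\end{thm}

The key step is the next proposition. As in \cite{RT,DT14,DMT}, a cofinal map is converted to a function on a front. Here we also keep track of the sorts on which that function depends.

\begin{prop}\label{prop.product}
Let $O_i$, $i<\om$, be sorts, let $I$ be the ideal generated by their classes, and let $\cF=\prod_i\cU_{O_i}$. Then $\cF\le_T\cC$. Every ultrafilter $\cV\le_T\cF$ on $\om$ is isomorphic to some $\cV_T$ with $I(T)\sse I$.
\end{prop}

\begin{proof}
View $\cF$ as a filter on $\{(i,n,a):i,n<\om,\ a\in O_i\}$, and fix equivariant maps $p_i:GB_i\to O_i$. For a block $x=(n,C)$, put
\[
x^\circ=\{(i,n,p_i(b)):i<|C|,\ b\in GB_i,\ b\sse C\}.
\]
For a finite or infinite sequence $s$ of blocks, let $s^\circ$ be the union of the sets $x^\circ$ over its blocks. If $x$ lies in $X$, then $x^\circ\sse X^\circ$. If $X\in\cC$, then $X^\circ\in\cF$. Given $(Z_i)_i\in\cF$, choose $X_k\in\cC$ with $p_i''[X_k]^{B_i}\sse Z_i$ for all $i<|A_k|$, and take $X\in\cC$ with each $X(k)$ lying in $X_k$. Then the $i$-th section of $X^\circ$ is contained in $Z_i$ for every $i$. So $X\mapsto X^\circ$ is monotone and cofinal, and $\cF\le_T\cC$.

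Let $\psi:\cF\to\cV$ be monotone and cofinal; such a map exists by \cite[Fact 6]{DT11}. For $s\in\AR$, put
\[
\hat\psi(s)=\bigcap_{Z\in\cF}\psi(s^\circ\cup Z).
\]
Let $\cX$ be the open set of those $Y\in\cR$ for which some $\hat\psi(r_k(Y))$ is nonempty.

We check that $\cC\sse\cX$. Suppose $X\in\cC\setminus\cX$, and let $s_d$ be the part of $X$ below level $d$. For each $d$ there is an $X_d\in\cC$ with $\psi(s_d^\circ\cup X_d^\circ)\cap d=\emptyset$. By Lemma \ref{lem.diag}, there is a $Y\le X$ in $\cC$ with $Y^\circ\sse s_d^\circ\cup X_d^\circ$ for infinitely many $d$. Then $\psi(Y^\circ)=\emptyset$, which is impossible. So $\cC\sse\cX$, and Lemma \ref{lem.GP} gives an $A\in\cC$ such that every $Y\le A$ is in $\cX$.

For $Y\in\cX$, let $f(Y)$ be the least element of the first nonempty $\hat\psi(r_k(Y))$. Put $f(Y)=0$ for $Y\notin\cX$. Form the ultrafilters $\mu_s$ on $\om$ for this $f$. If $Y\le X\le A$ and $X\in\cC$, then $f(Y)\in\psi(X^\circ)$. Hence $\mu_\emptyset=\cV$.

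Let $s\in\AR_k$ be active. For $x=(n,gA_k)$, the set $x^\circ$ is determined by $n$ and the finite tuple $\tau(gA_k)$ of all $p_i(gb)$, where $i<|A_k|$ and $b\sse A_k$ is a copy of $B_i$. The value $f(Y)$ depends only on the sequence of sets $Y(l)^\circ$. So $\mu_{s\cat x}$ depends only on $n$ and $\tau(gA_k)$, and $\pi_s$ factors through $\tau$. The range of $\tau$ is an orbit in a finite product of the $O_i$. Therefore the range $O$ of $\pi_s$ satisfies $[O]\in I$. By \eqref{eq.lim}, $\mu_s$ is the limit along $\cU_O$ of pairwise distinct ultrafilters of the form $\mu_{s\cat x}$. By Fact \ref{fact.limits}(1), it is isomorphic to their Fubini sum.

The approximations $s$ of sequences $Y\le A$ with $\hat\psi(s)=\emptyset$ form a well-founded tree, and $\mu_s$ is principal once $\hat\psi(s)\ne\emptyset$. At an inactive node, $\mu_s=\mu_{s\cat x}$ for almost all $x$. Induction on this tree now shows that each $\mu_s$, and in particular $\cV$, has the required form.
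\end{proof}

\begin{lem}\label{lem.unique}
If $\cV_T\cong\cV_{T'}$, then there is a large $S\sse T$ with $I(S)\sse I(T')$.
\end{lem}

\begin{proof}
Use induction on the rank of $T$, the principal case being trivial. Let $O$ and $O'$ be the sorts at the two roots, and identify $\cV_T$ with $\cV_{T'}$. This ultrafilter is the limit along $\cU_O$ of the pairwise distinct ultrafilters $\mu_a$ given by the trees above the immediate successors of the root of $T$. Likewise, it is the limit along $\cU_{O'}$ of pairwise distinct ultrafilters $\mu'_b$. By Fact \ref{fact.limits}(2), the partial bijection $\{(a,b):\mu_a=\mu'_b\}$ meets $Z\times Z'$ for all $Z\in\cU_O$ and $Z'\in\cU_{O'}$. So its domain is in $\cU_O$, and it sends $\cU_O$ to $\cU_{O'}$. Corollary \ref{cor.RK} gives $O\cong O'$. Now apply the induction hypothesis above each $a$ in the domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
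Let $O$ range over the orbits of $G$ on $M$, and regard each $X\in\cC$ as a subset of $\om\times M$. This embeds $\cC$ into $\prod_O\cU_O$. The image is cofinal by Lemma \ref{lem.diag}, since each $A_k$ meets only finitely many orbits. Thus
\begin{equation}\label{eq.C}
\cC\equiv_T\prod\{\cU_O:O\text{ is an orbit of }G\text{ on }M\}.
\end{equation}
If $S\sse T$ is large, then shrinking the successor sets of $S$ gives a monotone cofinal map which shows that
\begin{equation}\label{eq.V}
\cV_T\le_T\prod\{\cU_{O_s}:s\in S\text{ is nonterminal}\}.
\end{equation}
By \eqref{eq.C}, \eqref{eq.V} and Proposition \ref{prop.product}, the ultrafilters reducible to $\cC$ are exactly the $\cV_T$.

A Fubini sum is a p-point only if almost all its summands are principal. So a p-point of the form $\cV_T$ is isomorphic to $\cU_O$, where $O$ is the sort at the root. Together with Corollary \ref{cor.RK}, this proves (1).

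If $O'\preceq O$, then $\cU_{O'}\le_T\cU_O$ by Corollary \ref{cor.join}. Conversely, suppose $\cU_{O'}\le_T\cU_O$. Proposition \ref{prop.product}, with every $O_i=O$, shows that $\cU_{O'}\cong\cU_P$ for some $P\preceq O$. Then $O'\cong P$, which proves (2).

We turn to the criterion in (3). If $\cV_T\le_T\cV_{T'}$ and $S'\sse T'$ is large, then \eqref{eq.V} and Proposition \ref{prop.product} give a tree $T''$ with $\cV_T\cong\cV_{T''}$ and $I(T'')\sse I(S')$. Lemma \ref{lem.unique} provides $S$.

Conversely, assume the criterion. Write $O'_u$ for the sorts of $T'$. List as $(s_N,a_N)$, $N<\om$, all pairs $(s,a)$ such that $s\in T$ is nonterminal, $a$ is a nonempty finite set of nonterminal nodes of $T'$, and $[O_s]\le\bigvee_{u\in a}[O'_u]$. By Corollary \ref{cor.join} and (2), there are monotone cofinal maps $h_N:\prod_{u\in a_N}\cU_{O'_u}\to\cU_{O_{s_N}}$. For large $S'\sse T'$ and nonterminal $s\in T$, put
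\[
Z_s(S')=\bigcup\bigl\{h_N\bigl(\langle (S'_u)^{(N)}:u\in a_N\rangle\bigr):s_N=s\text{ and }a_N\sse S'\bigr\}.
\]
This set belongs to $\cU_{O_s}$ whenever $[O_s]\in I(S')$. Let $\Phi(S')$ be the set of terminal nodes $t\in T$ such that $t(i)\in Z_{t\re i}(S')$ for all $i<|t|$. The map $\Phi$ is monotone, and the criterion gives $\Phi(S')\in\cV_T$.

To see that $\Phi$ is cofinal, let $S\sse T$ be large. For each $N$ with $s_N\in S$, choose sets $Z^N_u\in\cU_{O'_u}$, $u\in a_N$, which $h_N$ sends to a subset of $S_{s_N}$. By Fact \ref{fact.rapid}, there is a large $S'$ such that $(S'_u)^{(N)}\sse Z^N_u$ whenever both sets are defined. Then $Z_s(S')\sse S_s$ for all nonterminal $s\in S$, so $\Phi(S')\sse S$. The large subtrees of $T'$ are ordered like a base of $\cV_{T'}$. Hence $\cV_T\le_T\cV_{T'}$, and (3) holds.

If $[O]$ is the greatest element of $L(G)$, then $\cC\le_T\cU_O^{\om}\le_T\cU_O\le_T\cC$ by \eqref{eq.C} and Fact \ref{fact.rapid}. Suppose that $L(G)$ is finite and $\cV_T$ is nonprincipal. Large subtrees are closed under finite intersections, so there is a least ideal among the $I(S)$. It is generated by a single $[O]$, and (3) gives $\cV_T\equiv_T\cU_O$. This proves (4).
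\end{proof}

\section{The semilattices realized by \Fraisse\ classes with the Ramsey property}\label{sec.range}

In this section, \emph{semilattice} means join-semilattice with a least element $0$, while a \emph{subsemilattice} is any subset closed under binary joins. A semilattice is \emph{profinite} if it is the inverse limit of a sequence of finite semilattices, with the product topology. Each subset $C$ of a profinite semilattice has a supremum, computed in each finite quotient separately. It follows that closed subsemilattices are closed under nonempty suprema, and that $C\mapsto\sup C$ is continuous on the nonempty compact sets in the Vietoris topology.

\begin{defn}\label{def.sigma}
A semilattice $L$ is \emph{$\sigma$-profinite} if there are profinite semilattices $P_0\sse P_1\sse\cdots$, each a closed subsemilattice of the next with the same $0$, and a join-preserving surjection $q:\bigcup_nP_n\to L$, such that
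\begin{enumerate}
\item $q(a)=0$ if and only if $a=0$; and
\item for each $n$, the set $\{(a,b)\in P_n^2:q(a)\le q(b)\}$ is a countable union of closed subsemilattices of $P_n^2$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm.range}
$L(G)$ is always $\sigma$-profinite. Conversely, every $\sigma$-profinite semilattice is isomorphic to $L(\Aut(M))$, where $M$ is the limit of a single \Fraisse\ class of finite ordered relational structures with the Ramsey property.
\end{thm}

\begin{proof}[Proof of the first statement]
Let $B_0\sse B_1\sse\cdots$ be finite sets with union $M$. Let $P_n$ be the set of subgroups containing $G_{B_n}$, with intersection as its join and $G$ as its zero. Give it the topology generated by the conditions $g\in H$ and $g\notin H$. It is a closed family of subsets of the countable set $G/G_{B_n}$, and is closed under intersections, so it is profinite. Let $q(H)$ be the class of $H$. Then $q(H)=0$ only for $H=G$.

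For each finite set $\Phi\sse G$, the pairs $(H',H)\in P_n^2$ with $H'\supseteq\bigcap_{g\in\Phi}gHg^{-1}$ form a closed subsemilattice. It depends only on the cosets $gG_{B_n}$, $g\in\Phi$. So there are countably many of these subsemilattices, and their union is the relation $\preceq$ on $P_n$.
\end{proof}

For the converse, fix $L$, $P_n$ and $q$ as in Definition \ref{def.sigma}. If $L=\{0\}$, let $M$ be $(\om,<)$ with a unary predicate for each point, so that its automorphism group is trivial. From now on, assume $L\ne\{0\}$. We describe the order of $L$ by countably many compact families of rules, build a Ramsey class for each finite approximation to the rules, and pass to a limit.

\subsection*{The rules}
Let $K$ be the topological disjoint sum of the spaces $P_n\setminus\{0\}$. It is a countable disjoint union of compact open sets. So we may regard $K$ as a closed subset of $\om^\om$ in which each set $\{a\in K:a(0)=i\}$ is compact. A compact $C\sse K$ maps naturally into some $P_n$. Let $\sup C$ be the supremum of its image, and put $\|C\|=q(\sup C)$. Then $\|C\cup C'\|=\|C\|\vee\|C'\|$, and $\|C\|=0$ only for $C=\emptyset$.

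Let $e$ range over the countably many triples $(n,U,R)$, where $U$ is a compact open subset of the first $n+1$ summands of $K$, and $R\sse P_n^2$ is one of the closed subsemilattices in Definition \ref{def.sigma}(2). Let $R_e$ be the set of pairs $(C,c)$ such that $C\sse U$ is nonempty and compact, $c\in U$, and
\[
c\le a\quad\text{and}\quad b\le\sup C\qquad\text{for some }(a,b)\in R.
\]
The set $R_e$ is compact. Hence, for compact $C\sse K$, so is
\[
\rho_e(C)=\{c:(C_0,c)\in R_e\text{ for some }C_0\sse C\}.
\]
We need two properties of these rules.
\begin{enumerate}
\item[(i)] $\|\rho_e(C)\|\le\|C\|$.
\item[(ii)] If $C,C'$ are nonempty and compact and $\|C'\|\le\|C\|$, then there is an $e$ with $(C,c)\in R_e$ for all $c\in C'$.
\end{enumerate}
For (i), assume $\rho_e(C)\ne\emptyset$, choose a witness in $R$ for each of its points, and let $(a,b)\in R$ be the supremum of these witnesses. Then $\|\rho_e(C)\|\le q(a)\le q(b)\le\|C\|$. For (ii), take $U\supseteq C\cup C'$ and an $R$ containing $(\sup C',\sup C)$.

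\subsection*{The finite approximations}
For $m\ge1$ and $C\sse K$, let $C\re m=\{a\re m:a\in C\}$. Let $R_e\re m=\{(C\re m,c\re m):(C,c)\in R_e\}$.

\begin{defn}
An \emph{$m$-structure} is a finite linear order $A$ with a map $\sigma:A\to K\re m$ and a finite set of \emph{clauses}. A clause is a triple $(e,S,v)$ such that $S\sse A$, the point $v\in A$ is greater than every point of $S$, and $(\sigma''S,\sigma(v))\in R_e\re m$. A \emph{substructure} is a subset which contains $v$ whenever it contains $S$, for each clause $(e,S,v)$. An \emph{embedding} is an isomorphism onto a substructure.
\end{defn}

Two $m$-structures have a free amalgam over any common substructure, possibly empty: take the union of their clauses, and any linear order extending the two given orders.

Clauses can be coded by the set-valued functions $S\mapsto\{v:(e,S,v)\text{ is a clause}\}$. Building on \cite{HN}, Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite[Theorem 1.3]{EHN} proved that for any free amalgamation class of finite structures with relations and set-valued functions, the class of all linear orderings of its members has the Ramsey property. Apply this to the class obtained by dropping the requirement that $v$ lie above $S$. In the resulting Ramsey witness, delete the clauses which violate that requirement. Every embedding of an $m$-structure survives this deletion. Thus \emph{the $m$-structures have the Ramsey property}.

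The next lemma is a version, for structures with clauses, of the canonization under the OPFAP in \cite[Section 5]{DMT}.

\begin{lem}\label{lem.EI}
Let $A$ be an $m$-structure. Suppose that for each $m$-structure $B$ we have an equivalence relation $\sim$ on the embeddings $A\to B$, and that $x\sim y\Leftrightarrow hx\sim hy$ for all embeddings $h:B\to B'$. Then there is a substructure $D\sse A$ such that $x\sim y$ if and only if $x\re D=y\re D$.
\end{lem}

\begin{proof}
View $\sim$ as an invariant equivalence relation on the embeddings of $A$ into the \Fraisse\ limit of the $m$-structures. Call a substructure \emph{sufficient} if any two embeddings which agree on it are equivalent, and let $D$ be a minimal sufficient substructure. Then $\sim$ descends to the embeddings of $D$, so we may assume $D=A$. Suppose $x\sim y$, and let $E=\{u\in A:x(u)\in y(A)\}$, a substructure. We show that $E$ is sufficient. It will follow that $E=A$, so that $x(A)=y(A)$ and hence $x=y$.

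Call $(z,w)$ a \emph{twin pair} if $z$ and $w$ agree on $E$, the set $z(A)\cup w(A)$ is a substructure which is a free amalgam over $z(E)$, and $w(u)$ is the immediate successor of $z(u)$ in it for each $u\notin E$. All twin pairs lie in one orbit. Let $B$ be the substructure generated by $x(A)\cup y(A)$. Freely amalgamate $B$ with a second copy of itself over $y(A)$, placing each new point immediately after its original. The copy $x'$ of $x$ satisfies $x'\sim y\sim x$. Each clause of the amalgam lies in one of the two copies of $B$, so $(x,x')$ is a twin pair. Therefore all twin pairs are equivalent.

Now let $z$ and $z'$ agree on $E$, and identify the order on the substructure generated by their ranges with a set of reals. Let $N$ be large, and put $z_0=z$ and $z_N=z'$. For $0<i<N$, freely add a copy $z_i$ of $A$ over $z(E)$, placing $z_i(u)$, for $u\notin E$, at a new real very close to $(1-i/N)z(u)+(i/N)z'(u)$. For $i<N$, freely add a copy $w_i$ over $z(E)$, placing $w_i(u)$, for $u\notin E$, at a new real just above $\max(z_i(u),z_{i+1}(u))$. The gaps between consecutive points of $z_i(A)$ are bounded below independently of $N$, while $|z_{i+1}(u)-z_i(u)|$ is as small as we wish. So these placements preserve the order of $A$, and both $(z_i,w_i)$ and $(z_{i+1},w_i)$ are twin pairs. Hence $z\sim z'$.
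\end{proof}

\subsection*{The limit}
Let $A$ be an $n$-structure. For $m\ge n$, put
\[
A^m=\{(u,b)\in A\times(K\re m):b\re n=\sigma(u)\},\qquad A^\infty=\{(u,a)\in A\times K:a\re n=\sigma(u)\}.
\]
On both sets, let $\sigma$ be the second coordinate. The set $A^m$ is finite and $A^\infty$ is compact. Order $A^m$ lexicographically. Its clauses are the triples $(e,S,v)$ with $(\sigma''S,\sigma(v))\in R_e\re m$ whose projection to $A$ is a clause. Then $A^m$ is an $m$-structure, and we may identify $(A^m)^{m'}$ with $A^{m'}$ for $m\le m'\le\infty$. An embedding $x:A\to B$ induces embeddings $x^m:A^m\to B^m$ and an injection $x^\infty:A^\infty\to B^\infty$. For $D\sse A^m$, let $\widehat D$ be its preimage in $A^\infty$.

Consider the category whose objects are the $n$-structures for all $n$. A morphism from $A$ to $B$ is a map $x^\infty:A^\infty\to B^\infty$, where $x:A^m\to B^m$ is an embedding for some $m$. Keeping one structure from each isomorphism class, this category is countable. It has joint embedding and amalgamation, since finitely many morphisms always come from a common $m$.

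The usual \Fraisse\ construction (see \cite{Kub} for categories) now gives a chain $B_0\to B_1\to\cdots$ with the following properties. Let $N$ be the union of the sets $B_k^\infty$, and let $\Emb(A)$ be the set of maps $A^\infty\to N$ which are morphisms into some $B_k$. Each $\Emb(A)$ is countable and nonempty. The group $G_0$ of permutations of $N$ which preserve all the sets $\Emb(A)$ under composition acts transitively on each of them. Any finitely many members of these sets factor through a single member of some $\Emb(B)$.

Let $M$ be the disjoint union of the sets $\Emb(A)$, and let $G$ be the closure of $G_0$ in the symmetric group of $M$. The two groups have the same orbits on tuples, and each such orbit is an equivariant image of some $\Emb(A)$. So the sorts of $G$ are the quotients of the sets $\Emb(A)$ by invariant equivalence relations.

\begin{clm}\label{clm.Ramsey}
$G$ is the automorphism group of the limit of a \Fraisse\ class of finite ordered relational structures with the Ramsey property.
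\end{clm}

\begin{proof}
Let $c$ be a finite coloring of $\Emb(A)$ and let $\Phi\sse\Emb(A)$ be finite. There are $y\in\Emb(B)$ and $m$ such that each member of $\Phi$ is $yx^\infty$ for an embedding $x:A^m\to B^m$. Let $C$ be an $m$-structure witnessing the Ramsey property for $A^m$, $B^m$ and the given number of colors, and let $z\in\Emb(C)$. There is an embedding $h:B^m\to C$ such that all the maps $zh^\infty x^\infty$ have the same color. Take $g\in G_0$ with $gy=zh^\infty$. Then $c$ is constant on $g\Phi$.

This property passes to equivariant images, so it holds for all sorts. By \cite[Section 4]{KPT}, it says that $G$ is extremely amenable, and so $G$ preserves a linear order on $M$. Equip $M$ with this order and with one relation for each orbit on tuples. The resulting structure is homogeneous, and its automorphism group is $G$. Its age has the Ramsey property by the preceding paragraph and compactness.
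\end{proof}

For compact $D\sse A^\infty$, let $O(A,D)=\{x\re D:x\in\Emb(A)\}$. This is a sort.

\begin{clm}\label{clm.sorts}
Every sort is isomorphic to some $O(A,D)$.
\end{clm}

\begin{proof}
Let $E$ be an invariant equivalence relation on $\Emb(A)$. For embeddings $x,y$ of $A^m$ into an $m$-structure $B$, put $x\sim y$ if $zx^\infty\,E\,zy^\infty$ for some, equivalently every, $z\in\Emb(B)$. Lemma \ref{lem.EI} gives a substructure $D_m\sse A^m$. The two embeddings into a free amalgam over $D_m$ agree exactly on $D_m$. They are equivalent, and so are the embeddings of $A^{m+1}$ which they induce. Hence $\widehat D_{m+1}\sse\widehat D_m$. Let $D=\bigcap_m\widehat D_m$.

Fix two members of $\Emb(A)$. For all large $m$, they are $E$-related if and only if they agree on $\widehat D_m$. The set on which they agree is clopen. By compactness, it contains $\widehat D_m$ for all large $m$ if and only if it contains $D$.
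\end{proof}

\begin{clm}\label{clm.sound}
If $O(A',D')\preceq O(A,D)$, then $\|\sigma''D'\|\le\|\sigma''D\|$.
\end{clm}

\begin{proof}
Suppose that an equivariant map sends $(x_1\re D,\dots,x_r\re D)$ to $x'\re D'$. Factor $x_1,\dots,x_r,x'$ through a single member of $\Emb(B)$, where $B$ is an $n$-structure. Let $F\sse B^\infty$ be the union of the $r$ images of $D$, and let $F'$ be the image of $D'$. Then $\sigma''F=\sigma''D$ and $\sigma''F'=\sigma''D'$, and any two members of $\Emb(B)$ which agree on $F$ agree on $F'$.

For $m\ge n$, let $F^0_m$ be the projection of $F$ to $B^m$, and put
\[
F^{j+1}_m=F^j_m\cup\{v:(e,S,v)\text{ is a clause of }B^m\text{ for some }e\text{ and some }S\sse F^j_m\}.
\]
A point which first appears at stage $j$ lies over a point of $B$ with at least $j$ predecessors, because clauses project to clauses of $B$. So $F^l_m$ is a substructure for $l=|B|$, a bound which does not depend on $m$. The free amalgam over $F^l_m$ shows that $F'\sse\widehat{F^l_m}$.

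The compact sets $\widehat{F^j_m}$ decrease as $m$ grows. Let $F^j$ be their intersection, so that $F^0=F$ and $F'\sse F^l$. Suppose $w\in F^{j+1}\setminus F^j$. For all large $m$, there is a clause $(e,S,v)$ of $B^m$ in which $S\sse F^j_m$ and $v$ is the projection of $w$. Choose $(C_m,c_m)\in R_e$ with $C_m\re m=\sigma''S$ and $c_m\re m=\sigma(w)\re m$. Then $C_m\sse\sigma''\widehat{F^j_m}$. Only finitely many $e$ occur in $B$. So, along a subsequence, $e$ is constant and $(C_m,c_m)$ converges to a pair $(C,\sigma(w))\in R_e$. By compactness, $C\sse\bigcap_m\sigma''\widehat{F^j_m}=\sigma''F^j$.

Thus $\sigma''F^{j+1}$ is covered by $\sigma''F^j$ and finitely many of the sets $\rho_e(\sigma''F^j)$. By (i), $\|\sigma''F^{j+1}\|\le\|\sigma''F^j\|$. After $l$ steps we obtain $\|\sigma''F'\|\le\|\sigma''F\|$.
\end{proof}

\begin{clm}\label{clm.complete}
If $\|\sigma''D'\|\le\|\sigma''D\|$, then $O(A',D')\preceq O(A,D)$.
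\end{clm}

\begin{proof}
This is clear if $D'=\emptyset$. Otherwise $D\ne\emptyset$, and (ii) gives an $e$ with $(\sigma''D,c)\in R_e$ for all $c\in\sigma''D'$. We may assume that $A$ and $A'$ are both $n$-structures. Let $B$ be the disjoint union of two copies of $A$, followed in the order by $A'$. Let $D_1,D_2\sse B^\infty$ be the two copies of $D$, and let $S_m$ be the projection of $D_1\cup D_2$ to $B^m$. Add to $B$ the clauses $(e,S_n,v)$ for all $v$ in the projection of $D'$. The three parts of $B$ remain substructures, since $S_n$ meets both copies of $A$.

For every $m\ge n$ and every $v$ in the projection of $D'$ to $B^m$, the triple $(e,S_m,v)$ is a clause of $B^m$. Two embeddings of $B^m$ which agree on $S_m$ map the finite set $\{v:(e,S_m,v)\text{ is a clause}\}$ onto the same set. They preserve the order, so they agree on it. Therefore $(z\re D_1,z\re D_2)\mapsto z\re D'$, for $z\in\Emb(B)$, is a well-defined equivariant map from an orbit in $O(A,D)^2$ onto $O(A',D')$.
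\end{proof}

\noindent\emph{End of the proof of Theorem \ref{thm.range}.}
By Claims \ref{clm.sorts}--\ref{clm.complete}, the map $[O(A,D)]\mapsto\|\sigma''D\|$ is an order embedding of $L(G)$ into $L$. The empty set gives the value $0$. For $a\in K$, the $1$-structure with a single point $u$ and $\sigma(u)=a\re1$, together with $D=\{(u,a)\}$, gives the value $q(a)$. So the embedding is onto, and Claim \ref{clm.Ramsey} completes the proof.\qed

\medskip

Theorems \ref{thm.main} and \ref{thm.range} together answer Question \ref{q3}.

\begin{cor}\label{cor.final}
Assume CH or MA. A partial order is isomorphic to the Tukey order of the p-points below a Ramsey filter, on some space constructed from \Fraisse\ classes, if and only if it is a $\sigma$-profinite semilattice. Every $\sigma$-profinite semilattice with a greatest element is isomorphic to the Tukey order of the p-points below some rapid p-point.
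\end{cor}

We close with two groups of examples.

\begin{example}[New initial segments]
Every countable semilattice is $\sigma$-profinite, being an increasing union of finite ones. So is every profinite semilattice, such as $\mathcal{P}(\om)$. For $[0,1]$, let each $P_n$ be $2^\om$ with the lexicographic order, and let $q$ be binary expansion. The relation $q(a)\le q(b)$ is then itself a closed subsemilattice. For $\mathcal{P}(\om)/\mathrm{Fin}$ with a new least element, let each $P_n$ be $\mathcal{P}(\om)$ with a new isolated zero. The relation $q(a)\le q(b)$ is the union of $\{0\}\times P_n$ and the closed subsemilattices $\{(a,b)\in\mathcal{P}(\om)^2:a\setminus k\sse b\}$, $k<\om$. Corollary \ref{cor.final} applies to all of these.
\end{example}

\begin{example}[Classes with the OPFAP]
Suppose that every $\cK_j$ has the OPFAP. By the finite canonization theorem of \cite[Section 5]{DMT}, every open subgroup is of the form $G_B$. By free amalgamation, $G_B$ fixes no point outside $B$. So $G_{B'}\preceq G_B$ exactly when $B'$ is covered by copies of $B$. Hence $L(G)$ is the semilattice of finite sets of orbits of $G$ on $M$.

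If each $\cK_j$ has just one one-point structure, this is $[J]^{<\om}$, and we recover the Tukey classification of \cite[Section 8]{DMT}. That assumption is implicit there, and it is needed: the single class of linear orders with a unary predicate gives $\mathcal{P}(2)$.

Keep this assumption, and let $J=\om$. Ideals of $L(G)$ are then identified with subsets of $\om$. The sets $I(S)$, for large $S\sse T$, generate a filter on $\om$, possibly improper. By Theorem \ref{thm.main}(3), the whole initial Tukey structure is the family of these filters under reverse inclusion. For finite $a\sse\om$, let $\cU_a$ be a p-point $\cU_O$ with $[O]=a$; thus $\cU_\emptyset$ is an ultrafilter on the set of levels. For $E\sse\om$, the sum $\sum_{\cU_\emptyset}\cU_{E\cap n}$ gives the principal filter of $E$. For a one-to-one $h:\om\to\om$, the sum $\sum_{\cU_\emptyset}\cU_{\{h(n)\}}$ gives the ultrafilter $h(\cU_\emptyset)$. So, although its p-point part is countable, this initial Tukey structure contains a copy of $\mathcal{P}(\om)$ and has $\mathfrak{c}$ many atoms. That Fubini sums can produce new Tukey types was shown by Benhamou \cite{Ben}.
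\end{example}

\end{document}
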